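# A short proof of the classification of point-balanced and real Hirzebruch arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Borbon proved that an irreducible real line arrangement has the Hirzebruch property if and only if it has a point-balanced position, and that irreducible point-balanced arrangements are reflection arrangements. This recovers Panov's classification. We give a shorter, self-contained proof of both theorems, including uniqueness of the position. It needs no propagation of angles around vertices, no geodesic convexity, and no theory of root systems or reflection groups.

## 1. Introduction

### The theorems

An *arrangement* $\mathcal A$ is a finite set of lines in $\mathbb{RP}^2$, not all through one point. It is *irreducible* unless all its lines but one pass through a point. A *vertex* is a point on $m\ge2$ of the lines, and $m$ is its *multiplicity*. The arrangement has the *Hirzebruch property* if it has $3k$ lines and each contains exactly $k+1$ vertices.

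Give $\mathbb{RP}^2$ the round metric. The arrangement is *balanced at a vertex* $v$ of multiplicity $m$ if the orthogonal projections of $T_v\mathbb{RP}^2$ onto the tangents of the $m$ lines through $v$ sum to $\frac m2I$. It is *point-balanced* if it is balanced at every vertex.

Let $\mathcal R_3,\mathcal R_4,\mathcal R_5$ be the arrangements given by the planes of symmetry of the regular tetrahedron, cube and icosahedron. These are the reflection arrangements of types $A_3,B_3,H_3$. On the unit sphere, $\mathcal R_m$ cuts out the barycentric subdivision of the surface of the solid. This is a tiling by triangles with angles $\pi/2,\pi/3,\pi/m$, in which adjacent triangles are mirror images in their common edge.

**Theorem 1.** *An irreducible arrangement $\mathcal A$ has the Hirzebruch property if and only if $F(\mathcal A)$ is point-balanced for some $F\in \mathrm{GL}(3,\mathbb R)$. Such an $F$ is unique up to left multiplication by $\mathbb R^\times O(3)$.*

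**Theorem 2.** *Every irreducible point-balanced arrangement is the image of $\mathcal R_3$, $\mathcal R_4$ or $\mathcal R_5$ under an element of $O(3)$. In particular, it is a reflection arrangement.*

**Corollary.** *Every Hirzebruch arrangement in $\mathbb{RP}^2$ is projectively equivalent to the reflection arrangement of $(A_1)^3$, $A_3$, $B_3$ or $H_3$.*

### Previous proofs

The Corollary is due to Panov [P] and answers the real case of a question of Hirzebruch [H]. Panov's proof rests on the existence of a polyhedral Kähler metric on $\mathbb{CP}^2$. De Borbon, Panov and Veselov [dBPV] proved a weighted version of Theorem 1 using Barthe's theorem, following the variational approach of [dBP]. They deduced Theorem 2, in the language of $\vee$-systems, from Panov's result.

The simplest proof I know is de Borbon's [dB]. He proves Theorem 1 by Kempf–Ness convexity. He then shows by spherical geometry that the lines through each vertex are equally spaced, and concludes with the theory of finite reflection groups.

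### What is new

The statements are known. The contribution is a simpler proof, with three changes to [dB].

1. **The main step of [dB] is replaced by an angle count.** The proof of equal spacing in [dB, §§4.3–4.4] sorts rays into two alternating types. It propagates a smallest angle around a vertex, separately for multiplicities 4 and 5. It then uses three more cases to handle fourfold vertices in the presence of fivefold ones.

   We observe instead that once all angles exceed $\pi/6$, two consecutive angles at a vertex of multiplicity at least 4 sum to at most $\pi/2$. This allows a short argument of Panov [P, §4.2] to be run on the round sphere. For his singular flat metric, Panov derived the corresponding bound from a study of equiangular spherical polygons [P, §3]. Here it takes two lines.

2. **No reflection group theory is used.** We show that one face determines the arrangement. Neither root systems nor the classification of finite reflection groups is needed.

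3. **Theorem 1 needs no convexity.** We minimise the same function as [dB]. Hadamard's inequality gives existence and Cauchy–Schwarz gives uniqueness, replacing strict convexity along geodesics and the analysis of slopes at infinity. One identity serves for both implications.

Lemma 1 and the smallest-angle argument in Step 2 come from [dB, §§4.1–4.2]. Step 1 is also known; see [P], [dB] and [PT, Lemma 2.3]. All of these are proved in full below.

Apart from linear algebra, we use two facts of spherical geometry. The angles of a convex spherical $p$-gon sum to more than $(p-2)\pi$. Also, if a spherical triangle has angles $\alpha,\beta,\gamma$, and $\ell$ is the length of the side opposite $\gamma$, then
$$\cos\gamma=-\cos\alpha\cos\beta+\sin\alpha\sin\beta\cos\ell. \tag{1}$$
In particular, the angles determine the triangle up to $O(3)$.

## 2. Proof of Theorem 2

**Lemma 1.** *Let $g_1,\dots,g_m$ be the angles between consecutive lines at a balanced vertex, indexed cyclically, so that $\sum g_j=\pi$.*

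*(a) Every $g_j\le\pi/2$. If $m\le3$, then $g_j=\pi/m$. If $m=4$, then $g_j+g_{j+1}=\pi/2$.*

*(b) If $m\ge4$ and every $g_j\ge\delta$, then every $g_j\le\pi/2-\delta$.*

*Proof.* Identify the tangent plane with $\mathbb C$. The projection onto $\mathbb Re^{i\theta}$ is $w\mapsto\frac12(w+e^{2i\theta}\bar w)$. So if the lines have directions $\theta_j$, balance says that the unit vectors $z_j=e^{2i\theta_j}$ sum to zero. The arcs between consecutive $z_j$ have lengths $2g_j$.

(a) The $z_j$ cannot lie in an open semicircle, so $2g_j\le\pi$. Placed head to tail in cyclic order, they form a closed convex polygon with unit sides and exterior angles $2g_j$. For $m=2,3,4$ this is a doubled segment, an equilateral triangle and a rhombus, respectively.

(b) Suppose that some angle $g$ exceeds $\pi/2-\delta$. Rotate so that its arc has midpoint $1$ and endpoints $e^{\pm ig}$. The other $m-2$ points $z_j$ are at arc distance at least $g+2\delta>\pi-g$ from $1$, so their real parts are less than $-\cos g$. Since $\cos g\ge0$ by (a),
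$$0=\sum_j\operatorname{Re}z_j<2\cos g-(m-2)\cos g\le0,$$
a contradiction. ∎

Let $\mathcal A$ be irreducible and point-balanced, and lift its lines to great circles on $S^2$. The circles have no common point, so they cut $S^2$ into convex polygons with at least three sides, the *faces*. Their sides are the *edges*. No vertex lies in the interior of an edge, since a second circle through it would cut the face. The face angles around a vertex are $g_1,\dots,g_m,g_1,\dots,g_m$.

Call a vertex *double*, *triple* or *high* if its multiplicity is $2$, $3$ or at least $4$. By Lemma 1(a), all angles are at most $\pi/2$. They equal $\pi/2$ at double vertices and $\pi/3$ at triple vertices.

**Step 1. Every face is a triangle, and no edge joins two double vertices.**

A face with $p$ sides satisfies $(p-2)\pi<p\pi/2$, so $p=3$.

Suppose that an edge $xy$ on the circle $L$ joins two double vertices. Let $C$ and $D$ be the other circles through $x$ and $y$. Both triangles on $xy$ have their remaining sides on $C$ and $D$, so their third vertices are the two points $\pm z$ of $C\cap D$. Thus $x$ is the only vertex in the interior of one half of $C$ from $z$ to $-z$. Any circle of $\mathcal A$ that misses $z$ crosses this half-circle, so it passes through $x$ and equals $L$. This contradicts irreducibility.

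**Step 2. Every angle exceeds $\pi/6$.**

Let $\delta$ be the smallest angle of any face, and suppose that $\delta\le\pi/6$. In a face with angle $\delta$, one of the other two vertices is not double, by Step 1. Its angle $\beta$ satisfies
$$\beta>\pi-\frac\pi2-\delta=\frac\pi2-\delta\ge\frac\pi3 .$$
So this vertex is not triple either. It is therefore high, and $\beta>\pi/2-\delta$ contradicts Lemma 1(b).

**Step 3. Every face has multiplicities $(2,3,m)$ for some $m\ge3$.**

We claim that
$$\text{two consecutive angles at a high vertex sum to at most }\pi/2. \tag{2}$$
For multiplicity $4$ this is Lemma 1(a). For larger multiplicity there are at least three other $g_j$, and by Step 2 they take up more than $\pi/2$ of the total $\pi$.

If an edge joined two high vertices, the six angles of its two triangles would sum to at most $2\pi$: at most $\pi/2$ at each end of the edge by (2), and at most $\pi/2$ at each opposite vertex. This is impossible, so a face has at most one high vertex.

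By (2) and Step 2, every angle at a high vertex is less than $\pi/3$. A face without a double vertex would therefore have angle sum at most $\pi$. So each face has a double vertex, and only one by Step 1. At least one of its other two vertices is triple.

**Step 4. Adjacent faces are mirror images in their common edge.**

It suffices to show that the two faces on an edge $xy$ have equal angles at each end, say at $x$. This is clear if $x$ is double or triple.

Suppose that $x$ is high. Let $\ell$ be the length of $xy$, and let $\alpha$ be the angle at $x$ of either face. By Step 3 the other two angles of that face are $\pi/2$ and $\pi/3$, so (1) gives
$$\sin\alpha\cos\ell=\tfrac12\quad\text{if $y$ is double},\qquad \cot\alpha=\sqrt3\cos\ell\quad\text{if $y$ is triple}.$$
Each equation has at most one solution $\alpha\in(0,\pi/2]$. So $\alpha$ is the same for both faces.

**Conclusion.** By Step 4, the angles around a vertex of multiplicity $m$ all equal $\pi/m$. By Steps 2 and 3, any face $T$ therefore has angles $\pi/2,\pi/3,\pi/m$ with $m\in\{3,4,5\}$. After an orthogonal transformation, $T$ is also a face of $\mathcal R_m$. In both tilings the neighbours of a face are its reflections in its sides, and every face is reached from $T$ by a chain of neighbours. Hence the tilings coincide, and $\mathcal A=\mathcal R_m$. ∎

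*Remark.* The bound (2) does not follow from balance at a single vertex. Take $z=1$ and the four unit complex numbers with real part $-1/6$ or $-1/3$. They sum to zero, but the two angles next to the line corresponding to $z=1$ sum to $\arccos(-1/6)>\pi/2$. It is the global bound of Step 2 that makes Panov's argument available in the round metric.

## 3. Proof of Theorem 1

Let $\mathcal A$ have $n$ lines. For $C\in\mathcal A$, let $u_C\in\mathbb R^3$ be a unit normal to its plane, and let $r_C$ be the number of vertices on $C$ in $\mathbb{RP}^2$. Put
$$M=\sum_{C\in\mathcal A}u_Cu_C^T,\qquad\text{so that }\operatorname{tr}M=n.$$
If $B=F^{-T}$, the unit normals of $F(\mathcal A)$ are $Bu_C/|Bu_C|$.

The "only if" part of the next lemma is [dB, Lemma 3.3]. The same computation also gives the converse.

**Lemma 2.** *$\mathcal A$ is point-balanced if and only if $2Mu_C=(n+1-r_C)u_C$ for every $C\in\mathcal A$.*

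*Proof.* For a vertex $v$, let $P_v$ be the orthogonal projection of $\mathbb R^3$ onto the tangent plane $v^\perp$, and put
$$S_v=\sum_{D\ni v}(2u_Du_D^T-P_v).$$
The projection onto the tangent line of $D$ is $P_v-u_Du_D^T$, so $\mathcal A$ is balanced at $v$ exactly when $S_v=0$. Each line $D\ne C$ passes through exactly one vertex of $C$, and $P_vu_C=u_C$ for $v\in C$. Hence
$$\sum_{v\in C}S_vu_C=2Mu_C-(n+1-r_C)u_C. \tag{3}$$
If all $S_v$ vanish, so does the right side of (3).

Conversely, suppose that the right side vanishes for every $C$. Since $\operatorname{tr}(S_vP_v)=\operatorname{tr}S_v=0$,
$$\sum_v\operatorname{tr}(S_v^2)=2\sum_v\sum_{C\ni v}\langle S_vu_C,u_C\rangle=2\sum_C\Big\langle\sum_{v\in C}S_vu_C,\;u_C\Big\rangle=0.$$
The $S_v$ are symmetric, so they all vanish. ∎

From now on $\mathcal A$ is irreducible. Then
$$\text{a symmetric matrix having every $u_C$ as an eigenvector is scalar.} \tag{4}$$
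Indeed, a non-scalar symmetric $3\times3$ matrix has a simple eigenvalue, with eigenvector $e$ say. Each $u_C$ would be parallel or orthogonal to $e$, so all lines but at most one would pass through $[e]$.

**Point-balanced implies Hirzebruch.** If $\mathcal A$ is point-balanced, Lemma 2 and (4) give $M=\frac n3I$, and then $r_C=\frac n3+1$ for every $C$. This is the Hirzebruch property, which is projectively invariant.

**Existence of a point-balanced position.** Suppose that $n=3k$ and every $r_C=k+1$. Irreducibility gives $k\ge2$. At most $k+1$ lines pass through any point, because they meet a line of $\mathcal A$ missing that point in distinct vertices.

We minimise
$$f(B)=\prod_{C\in\mathcal A}|Bu_C|,\qquad B\in \mathrm{SL}(3,\mathbb R).$$
This is the classical way to make $M$ scalar; compare [KN], [T] and [B].

Let $\varepsilon$ be the least nonzero value of $|\det(u_C,u_D,u_E)|$. Given $B$, number the normals so that $|Bu_1|\le\dots\le|Bu_{3k}|$, and put
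$$a=|Bu_1|,\qquad b=|Bu_2|,\qquad c=|Bu_{k+2}|.$$
The first $k+2$ lines are not concurrent, so $u_1,u_2,u_j$ is a basis for some $j\le k+2$. Since $\det B=1$, Hadamard's inequality gives $abc\ge\varepsilon$. Using $a\le b$, we get
$$f(B)^2\ge\big(a\,b^k\,c^{2k-1}\big)^2\ge(abc)^{k+1}c^{3k-3}\ge\varepsilon^{k+1}c^{3k-3}.$$
So $c$ is bounded on the closed set $\{f\le1\}$, which contains $I$. Each $B$ maps one of finitely many bases to vectors of length at most $c$, so this set is compact. Therefore $f$ attains its minimum, say at $B_0$.

Replace $\mathcal A$ by $B_0^{-T}(\mathcal A)$. This replaces $f(B)$ by $f(BB_0)/f(B_0)$, so the minimum is now at $I$. For every traceless $X$,
$$0=\frac{d}{dt}\Big|_{t=0}\log f(e^{tX})=\sum_C\langle Xu_C,u_C\rangle=\operatorname{tr}(XM).$$
Hence $M$ is scalar, so $M=kI$. Since $n+1-r_C=2k$, Lemma 2 shows that $\mathcal A$ is point-balanced.

**Uniqueness.** It suffices to show that if $\mathcal A$ and $F(\mathcal A)$ are both point-balanced, then $F\in\mathbb R^\times O(3)$. Put $B=F^{-T}$ and $w_C=Bu_C/|Bu_C|$. As shown above, $\sum u_Cu_C^T=\sum w_Cw_C^T=\frac n3I$. Therefore
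$$\sum_C|Bu_C|^2=\frac n3\operatorname{tr}(B^TB)=\sum_C|B^Tw_C|^2.$$
By Cauchy–Schwarz, $|Bu_C|=\langle B^Tw_C,u_C\rangle\le|B^Tw_C|$. So equality holds for every $C$, which means that $B^TBu_C$ is parallel to $u_C$. By (4), $B^TB$ is scalar, and so $F\in\mathbb R^\times O(3)$. ∎

## 4. Proof of the Corollary

An irreducible Hirzebruch arrangement is projectively equivalent to $\mathcal R_3$, $\mathcal R_4$ or $\mathcal R_5$ by Theorems 1 and 2. A reducible one has a line with only two vertices, so $k=1$. It then consists of three non-concurrent lines, and is projectively equivalent to the coordinate triangle, the reflection arrangement of $(A_1)^3$. ∎

## References

[B] F. Barthe, *On a reverse form of the Brascamp–Lieb inequality*, Invent. Math. 134 (1998), 335–361.

[dB] M. de Borbon, *Point-balanced arrangements in the real projective plane and the Hirzebruch property*, arXiv:2610.09826.

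[dBP] M. de Borbon and D. Panov, *The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections*, arXiv:2601.15430.

[dBPV] M. de Borbon, D. Panov and A. P. Veselov, *Euclidean ∨-systems and real PK arrangements*, arXiv:2607.04859.

[H] F. Hirzebruch, *Algebraic surfaces with extreme Chern numbers*, Russian Math. Surveys 40 (1985), 135–145.

[KN] G. Kempf and L. Ness, *The length of vectors in representation spaces*, in Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233–243.

[P] D. Panov, *Real line arrangements with the Hirzebruch property*, Geom. Topol. 22 (2018), 2697–2711; arXiv:1607.07709.

[PT] D. Panov and G. Tahar, *Simplicial arrangements with few double points*, arXiv:2409.01892.

[T] D. E. Tyler, *A distribution-free M-estimator of multivariate scatter*, Ann. Statist. 15 (1987), 234–251.
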